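\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\underline{d}}
\newcommand{\oo}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

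\begin{document}

\title[Effective bounds for secant and tangential varieties]{Effective degree bounds for secant and tangential varieties of Segre--Veronese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit bound, independent of the multidegree of the embedding, for the regularity of all secant varieties of a Segre--Veronese variety and of its tangential variety. In particular, the ideal of the $r$-th secant variety of any Veronese variety is generated in degree at most $2^{2^{2^{10r(r+1)}}}$. This makes a theorem of Sam effective. We also describe the homogeneous coordinate rings in large multidegree.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_1,\dots,V_n$ be vector spaces of dimension at least two over a field $\K$ of characteristic zero, and let $\dd=(d_1,\dots,d_n)$ be positive integers. The \defi{Segre--Veronese variety} $X$ is the product $\PP V_1^*\times\cdots\times\PP V_n^*$, embedded by the line bundle $L=\mc{O}(\dd)$. We write $\sigma_r(X)$ for its \defi{$r$-th secant variety}, the join of $r$ copies of $X$, and $\tau(X)$ for its \defi{tangential variety}. The ideal and coordinate ring of $\sigma_2(X)$ were determined by Raicu \cite{Ra}, and those of $\tau(X)$ by Oeding and Raicu \cite{OR}. Whatever $\dd$ may be, the first ideal is generated in degree $3$ and the second in degree at most $4$. Our aim is to prove an explicit bound with the same uniformity in $\dd$ for all higher secant varieties of $X$ and of $\tau(X)$.

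We treat these together. Let $Z$ be the join of $a$ copies of $X$ and $b$ copies of $\tau(X)$, and put
\[r=a+2b\geq 1,\qquad \nu=\dim V_1+\cdots+\dim V_n,\qquad \beta(r,\nu)=2^{2^{2^{10r\nu}}}.\]
We begin with the coordinate ring. Let $\Delta_q\subset X^q$ be the reduced variety of $q$--tuples with at most $r$ distinct entries.

\begin{main}\label{thm:A}
Assume that $d_j\geq\beta(r,\nu)$ for all $j$. For every $q$, the dimension of $\K[Z]_q$ is given in this range by a polynomial in $\dd$. When $Z=\sigma_r(X)$ we have, for every $q$,
\[\K[Z]_q=H^0(\Delta_q,L^{\boxtimes q})^{\Sg_q},\qquad H^i(\Delta_q,L^{\boxtimes q})^{\Sg_q}=0\quad(i>0).\]
\end{main}

For one value of $q$ and $\dd\gg0$, this follows from Serre vanishing. The content of the theorem is that a single explicit threshold works for all $q$.

We turn to the ideal. Sam \cite{S1} proved that there is a least constant $C(r)$ such that the ideal of the $r$-th secant variety of every Veronese variety is generated in degree at most $C(r)$. He also treated products with a fixed number of factors, and higher syzygies \cite{S1,S2}. His proofs use Higman's lemma and give no value for the constants. One has $C(1)=2$, and $C(2)=3$ by \cite{Ka}. To our knowledge, no explicit upper bound valid for all $r$ was known.

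\begin{question*}[Sam, {\cite[Section~1]{S1}}]
How fast does $C(r)$ grow with $r$?
\end{question*}

Our main result gives such an upper bound.

\begin{main}\label{thm:B}
For every $\dd$ we have $\reg\K[Z]<\beta(r,\nu)$. Whatever the dimensions of the $V_j$, the $i$-th syzygies of $\K[Z]$ are generated in degree less than $i+\beta(r,n(r+i))$, for all $i\geq1$. In particular, the ideal $I(Z)$ is generated in degree at most $\beta(r,n(r+1))$.
\end{main}

The case of one factor reads as follows.

\begin{corollary*}
We have $C(r)\leq 2^{2^{2^{10r(r+1)}}}$. The same expression, with $r=2b$, bounds the degrees of the minimal generators of the ideal of $\sigma_b(\tau(X))$ for every Veronese variety $X$.
\end{corollary*}

The bound for Veronese varieties carries over to high embeddings of all smooth varieties.

\begin{main}\label{thm:C}
Let $X'$ be a smooth projective variety with a very ample line bundle $L'$, and let $r,i\geq1$. For $k\gg0$, the $i$-th syzygies of the $r$-th secant variety of $X'$, embedded by $L'^k$, are generated in degree less than $i+\beta(r,r+i)$.
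\end{main}

Sharp results are known when the Hilbert scheme of $r$ points is smooth. For sufficiently positive embeddings, the secant ideal is generated in degree $r+1$ for curves \cite{ENP}, and when $\dim X'=2$ or $r\leq3$ \cite{CLPS}. Explicit positivity conditions for small $r$ are given in \cite{CP,La}. For general $r$, the catalecticant minors fail to define the secant variety even as a set \cite{BB}. Our results need no hypothesis on the Hilbert scheme. On the other hand, we do not claim that $\beta$ has the correct order of growth, and the bound in Theorem~\ref{thm:B} depends on the number $n$ of factors. For statements uniform in $n$, see Draisma and Kuttler \cite{DK} (set--theoretic equations) and Snowden \cite{Sn} (syzygies of a fixed degree).

Our method is to pass to a generic version of the coordinate ring, in the spirit of \cite{Ra,OR}, where symmetric groups act. We first work on an affine chart of $X$, using polynomials of all degrees. The modules that arise are close to those of \cite{S2} and \cite{NR}. They involve infinitely many variables. The main new ingredient is Theorem~\ref{thm:filtration}, which filters such a module by boundedly many pieces, each governed by an ordinary polynomial ring. The pieces come from the fact that traces can be absorbed into a maximal alternating set of arguments. This idea is due to Razmyslov and Zubrilin \cite{Rz,Zu}, in the theory of polynomial identities. A \v{C}ech complex then takes us from the charts back to $Z$.

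The paper is organized as follows. Section~\ref{sec:eqns} describes the equations of $Z$ by linear algebra. Section~\ref{sec:generic} introduces generic modules and their traces, and proves a bound for ordinary graded modules. Section~\ref{sec:filtration} constructs the filtration. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:mingens}.

\subsection*{Notation}
We may and do assume that $\K$ is algebraically closed. We write $[q]=\{1,\dots,q\}$, $\Sg_q$ for the symmetric group, and $\Sym^{\dd}V=\bigotimes_j\Sym^{d_j}V_j$. The regularity of $\K[Z]$ is the largest $q-i$ with $\Tor_i^A(\K[Z],\K)_q\neq0$, where $A=\Sym(\Sym^{\dd}V)$. We write $\Gamma_cM$ for the submodule of elements of $M$ killed by a power of $c$. The constants
\[\omega=r\nu,\qquad e=2^{3\omega},\qquad E=(4e+4)^{e+3},\qquad \Phi=2^{2^{7\omega}}\]
are fixed throughout. Since $\omega\geq\max(2r,2n)$, they satisfy
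\begin{equation}\label{eq:constants}
6E\leq2^{2^{5\omega}},\qquad (6E)^{2^{r+2}}\leq\Phi,\qquad 3\nu E\leq\Phi,\qquad 2^{\Phi^{5(n+1)}}\leq\beta(r,\nu).
\end{equation}

\section{Equations of joins of secant and tangential varieties}\label{sec:eqns}

Regard $\Sym^{\dd}V$ as the space of polynomials of multidegree $\dd$ on $\widehat Y=V_1^*\times\cdots\times V_n^*$. The cone over $Z$ is the closure of the set of functionals
\begin{equation}\label{eq:functional}
f\longmapsto\sum_{i=1}^{a+b}t_i\,f(p_i)+\sum_{i=a+1}^{a+b}t_i'\,(\partial_{w_i}f)(p_i),\qquad p_i,w_i\in\widehat Y,\quad t_i,t_i'\in\K.
\end{equation}
Let $\widehat P=\bigotimes_j\Sym(V_j\oo\K^r)$ be the polynomial ring in the coordinates of the $p_i$ and $w_i$. For any vector space $\mc{W}$ of rational functions of multidegree $\dd$, formula \eqref{eq:functional} defines a ring map $\Sym\mc{W}\to\Frac(\widehat P)[t,t']$. We denote its image by $R(\mc{W})$. Thus $\K[Z]=R(\Sym^{\dd}V)$.

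Identify $f\in\Sym^q\mc{W}$ with a symmetric tensor, that is, with a symmetric function of $q$ points of $\widehat Y$. Let $\mu=(\mu_1,\dots,\mu_{a+b})$ be nonnegative integers with sum $q$, and divide the points into groups of these sizes. For $i\leq a$, set the points of the $i$-th group equal to $p_i$. For $i>a$, set them equal to $p_i+\epsilon w_i$, with a separate variable $\epsilon$ of square zero for each point. Call the result $\theta_\mu(f)$. The operation $\theta_\mu$ respects products of functions of $q$ points.

\begin{lemma}\label{lem:theta}
An element $f\in\Sym^q\mc{W}$ maps to zero in $R(\mc{W})$ if and only if $\theta_\mu(f)=0$ for all $\mu$. On polynomials, $\theta_\mu$ takes values in a ring isomorphic to $\widehat P/\sum_{i>a}(w_i)^{\mu_i+1}$.
\end{lemma}

\begin{proof}
The image of $f$ is obtained by applying \eqref{eq:functional} in each of the $q$ arguments. Its coefficient of $\prod t_i^{\mu_i-k_i}t_i'^{k_i}$ is a positive multiple of the coefficient in $\theta_\mu(f)$ of any product involving $k_i$ of the $\epsilon$'s from each group $i$. This gives the first claim. That coefficient is homogeneous of degree $k_i$ in $w_i$. Let $\eta_i$ be the sum of the $\epsilon$'s in the $i$-th group. By symmetry, $\theta_\mu(f)$ is a polynomial in the coordinates of the $p_i$ and the $\eta_iw_i$. Finally, $\eta_i^{\mu_i}\neq0=\eta_i^{\mu_i+1}$.
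\end{proof}

We will divide the factors of $X$ into \defi{short} and \defi{long} ones; either class may be empty. Let $\kappa\geq1$ be an integer with $d_j\leq\kappa$ for all short $j$, and put
\[W=\bigotimes_{j\text{ short}}\Sym^{d_j}V_j,\qquad m=\sum_{j\text{ long}}(\dim V_j-1).\]
A choice of $0\neq\lambda_j\in V_j$ for each long $j$ defines a \defi{chart} $Y=\{\lambda_j=1\text{ for all long }j\}\subset\widehat Y$. Let $O=\K[x_1,\dots,x_m]$ be the coordinate ring of the long factors of $Y$, and put
\[\mc{V}=W\oo O.\]
Restriction to $Y$ identifies $\mc{V}$ with the space of rational functions of multidegree $\dd$ whose denominator is a power of $\prod\lambda_j$. By homogeneity, the rings $R(\mc{W})$ do not change if in \eqref{eq:functional} we take $p_i\in Y$ and $w_i$ tangent to $Y$. Let $P$ be the polynomial ring in the coordinates of these $p_i$ and $w_i$; it has at most $\omega$ variables. The $r$ values and derivatives in \eqref{eq:functional} give a map
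\begin{equation}\label{eq:phi}
\phi:\K[Y]\longrightarrow P^r.
\end{equation}
By the Leibniz rule, $\K[Y]$ acts on $P^r$ through commuting matrices over $P$, in such a way that $\phi$ is $\K[Y]$--linear.

\section{The generic case}\label{sec:generic}

\subsection{Generic modules}

We grade $\mc{V}$ by placing $W$ and the $x_i$ in degree one. Let $C$ be a finitely generated graded $\K$--algebra with $C_0=\K$. The elements of a finite set $S$ will be called \defi{slots}. For $g\in O$ and $i\in S$, we write $g^{(i)}\in O^{\oo S}$ for $g$ placed in slot $i$.

\begin{definition}[Generic modules]
A \defi{generic $C$--module} $M$ assigns to each finite set $S$ a graded $C\oo O^{\oo S}$--module $M_S$, concentrated in degrees $\geq|S|$ and functorial for bijections. It comes with natural, associative and unital multiplication maps
\[M_S\oo\mc{V}^{\oo J}\longrightarrow M_{S\sqcup J},\]
which are homogeneous and $C\oo O^{\oo(S\sqcup J)}$--linear.
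\end{definition}

For a vector space $U$, the \defi{specialization}
\[M(U)=\bigoplus_q(M_{[q]}\oo U^{\oo q})_{\Sg_q}\]
is a module over $C\oo\Sym(U\oo\mc{V})$, and is exact in $M$. Besides the degree it has a second grading, by $q$, which we call the \defi{length}. The length is what will become the degree in $\K[Z]$.

The \defi{free} module on one generator of degree $l$ with $k\leq l$ slots is
\[F(k,l)_S=\bigoplus_{\iota:[k]\hookrightarrow S}C\oo O^{\oo\iota[k]}\oo\mc{V}^{\oo(S\setminus\iota[k])}(-l).\]
Let $H_0(M)$ be the quotient of $M$ by all products with $C_+$, with the $x_i^{(j)}$, and with $\mc{V}$. Let $H_j$ be the left derived functors of $H_0$, and let $h_j(M)$ be the top degree of $H_j(M)$. By Nakayama's lemma, $h_0(M),h_1(M)\leq D$ if and only if $M$ has a presentation by free modules generated in degrees $\leq D$.

As for FI--modules \cite{CE}, we compute $H_j$ with the Koszul complex
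\[\mathsf{K}_j(M)_S=\bigoplus_{J\subset S,\ |J|=j}M_{S\setminus J}\oo\mc{V}^{\oo J}\oo\det(\K^J).\]
Its specialization at $U$ is the usual Koszul complex $M(U)\oo\bigwedge^\bullet(U\oo\mc{V})$.

\begin{lemma}\label{lem:koszul}
\begin{enumerate}
\item If $\mathsf{K}(M)_S$ is exact in homological degrees $\leq j$, then $H_j(M)_S=0$.
\item If $\Tor_\bullet^{C\oo O^{\oo S'}}(M_{S'},\K)$ lives in degrees $\leq k$ for all $S'\subset S$, then $H_j(M)_S$ lives in degrees $\leq k+j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F$ is free, then $F(U)$ is free over $\Sym(U\oo\mc{V})$ for every $U$. Hence $\mathsf{K}(F)_S$ has homology only in homological degree zero, and that homology is free over $C\oo O^{\oo S}$. Applying this to a free resolution of $M$, we see that $H_\bullet(M)_S$ is the homology of $\mathsf{K}(M)_S\oo^{\mathbf L}_{C\oo O^{\oo S}}\K$. The two claims follow from the two spectral sequences for this homology.
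\end{proof}

For $T\subset S$, let $\ep_T$ be the idempotent that antisymmetrizes the slots in $T$. We say that $M$ has \defi{height $\leq s$} if $\ep_TM_S=0$ whenever $|T|=s+1$. Equivalently, the irreducible representations in each $M_{[q]}$ are indexed by partitions with at most $s$ parts. Such a representation is detected by specializing at any $U$ with $\dim U\geq s$. Define a submodule $M^{[s]}\subset M$ by
\[M^{[s]}_S=\sum_{|T|=s}O^{\oo S}\cdot\ep_TM_S.\]
For $s\geq1$, the quotient $M/M^{[s]}$ has height $\leq s-1$.

\begin{lemma}\label{lem:quotient}
If $h_0(M),h_1(M)\leq D$, then $h_0(M/M^{[s]}),h_1(M/M^{[s]})\leq D+s+ms^2$.
\end{lemma}

\begin{proof}
It suffices to show that $F(k,l)^{[s]}$ is generated in degrees $\leq l+s+ms^2$. Consider $\ep_Tu$, where $u$ is a pure tensor in the summand indexed by $\iota$. We can factor out $C$, the slots outside $T\cup\iota[k]$, and the functions in the slots of $\iota[k]\setminus T$. We can also factor out symmetric functions of the slots in $T$, and $O^{\oo T}$ is generated over these in degrees $\leq ms^2$. What remains has degree $\leq l+s+ms^2$.
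\end{proof}

\subsection{Traces}

Let $\Sigma_s=(O^{\oo s})^{\Sg_s}$. By a classical theorem of Weyl, this algebra is generated in degrees $\leq s$. For $c\in\Sigma_s$ and $|T|=s$, we write $c(T)\in O^{\oo S}$ for $c$ placed in the slots of $T$. For $g\in O$, put
\[\chi_g(z)=\prod_{i=1}^s(z-g^{(i)})\in\Sigma_s[z].\]
The following is the version of the Razmyslov--Zubrilin lemma that we need.

\begin{lemma}\label{lem:identities}
Let $M$ have height $\leq s$, let $T,T'\subset S$ have size $s$, and let $v\in\ep_TM_S$.
\begin{enumerate}
\item For $g\in O$ and $j\in S$ we have $\prod_{i\in T}(g^{(j)}-g^{(i)})\cdot v=0$.
\item For $f\in O^{\oo S}$ and $c\in\Sigma_s$ we have $\ep_{T'}f\,c(T)v=c(T')\,\ep_{T'}fv$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\notin T$ and $u\in\ep_TM_S$, the relation $\ep_{T\cup\{j\}}u=0$ reads
\begin{equation}\label{eq:shuffle}
u=\sum_{i\in T}(i\,j)\,u.
\end{equation}

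(1) We may assume that $j\notin T$. Taking $u=(g^{(j)})^kv$ gives
\[(g^{(j)})^kv=\sum_{i\in T}(g^{(i)})^k(i\,j)v.\]
Multiply by the coefficient of $z^k$ in $\prod_{i\in T}(z-g^{(i)})$ and sum over $k$. The right side becomes zero.

(2) Call an operator $\psi$ on $M_S$ \emph{good} if $\psi\,c(T)=c(T')\,\psi$. We show that $\psi(f)=\ep_{T'}f\ep_T$ is good, by induction on $|T'\setminus T|$. The case $T'=T$ is clear. Otherwise pick $j\in T'\setminus T$. We may assume that $f=\prod_if_i^{(i)}$, and we use a second induction on the number of $i\in T\cap T'$ with $f_i\neq1$.

For $i\in T$, let $f^i$ be obtained from $f$ by replacing $f_i$ by $1$ and $f_j$ by $f_if_j$. Applying \eqref{eq:shuffle} to the elements of $f_j^{(j)}\ep_TM_S$ gives
\[\psi(f)=\sum_{i\in T}\ep_{T'}\,(i\,j)\,f^i\,\ep_T.\]
If $i\notin T'$, the $i$-th term equals $(i\,j)\,\ep_{T''}f^i\ep_T$, where $T''=(T'\setminus\{j\})\cup\{i\}$. It is good by the first induction. If $i\in T'$, the $i$-th term equals $-\psi(f^i)$. This is good by the second induction when $f_i\neq1$, and it equals $-\psi(f)$ when $f_i=1$. So a positive multiple of $\psi(f)$ is good.
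\end{proof}

\begin{definition}[Trace modules]
A generic $C$--module $N$ is a \defi{trace module of level $s$} if it has height $\leq s$, if $N=N^{[s]}$, and if $\Sigma_s$ acts on $N$ by endomorphisms of generic $C$--modules, with $c$ acting on each $\ep_TN_S$ as $c(T)$.
\end{definition}

By Lemma~\ref{lem:identities}(1), a trace module satisfies the Cayley--Hamilton identity in every slot:
\begin{equation}\label{eq:CH}
\chi_g(g^{(j)})\cdot N_S=0\qquad(g\in O,\ j\in S).
\end{equation}

Now let $N=N^{[s]}$ be any module of height $\leq s$. Choose homogeneous generators $u_i\in\ep_{T_i}N_{S_i}$, with $|T_i|=s$, of degrees $\leq h_0(N)$. Define the generic $C\oo\Sigma_s$--module
\begin{equation}\label{eq:Nhat}
\widehat N=(\Sigma_s\oo N)\big/\big\langle c\oo u_i-1\oo c(T_i)u_i\big\rangle,
\end{equation}
where $c$ runs over homogeneous generators of $\Sigma_s$ of degree $\leq s$.

\begin{proposition}\label{prop:Nhat}
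The module $\widehat N$ is a trace module of level $s$. The natural map $N\to\widehat N$ is surjective, and for $s\geq1$ its kernel has height $\leq s-1$.
\end{proposition}

\begin{proof}
In $\widehat N$ we have $c\cdot u_i=c(T_i)u_i$ for every $c\in\Sigma_s$, so the map is surjective. Hence $\widehat N$ has height $\leq s$ and equals $\widehat N^{[s]}$. Every $v\in\widehat N_S$ can be written as $\sum f_kv_k$, with $f_k\in O^{\oo S}$, $v_k\in\ep_{T_k}\widehat N_S$ and $c\cdot v_k=c(T_k)v_k$. If $v=\ep_{T'}v$ with $|T'|=s$, then Lemma~\ref{lem:identities}(2) gives
\[c\cdot v=\ep_{T'}\sum f_kc(T_k)v_k=c(T')v.\]
So $\widehat N$ is a trace module.

For $|T'|=s$, consider the linear map $\Sigma_s\oo N_S\to N_S$ given by $c\oo v\mapsto c(T')\ep_{T'}v$. The relations in \eqref{eq:Nhat} are spanned by elements of the form $c'c\oo fv-c'\oo fc(T)v$ with $v\in\ep_TN_S$. By Lemma~\ref{lem:identities}(2), our map kills them. Hence $\ep_{T'}v=0$ for every $v$ in the kernel of $N\to\widehat N$.
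\end{proof}

\subsection{A bound for ordinary graded modules}

A nonnegatively graded vector space $M$ is \defi{$D$--bounded} if $\dim M_{\leq k}\leq(D(k+1))^e$ for all $k\geq0$. This property passes to subquotients.

Let $B$ be a polynomial ring in variables of positive degrees, and let $M$ be a finitely generated graded $B$--module. We write $\rho(M)$ for the top degree of the local cohomology $\bigoplus_iH^i_\m(M)$. We use two standard facts. First, $\rho(M)$ is at most the top degree of $\Tor^B_\bullet(M,\K)$. Second, that top degree is at most $\rho(M)$ plus the sum of the degrees of the variables.

The next lemma uses Mumford's method of hyperplane sections (compare \cite{BM,CS}). We need a form that depends only polynomially on the number of variables.

\begin{lemma}\label{lem:ordinary}
Let $D\geq4$. Suppose that $B$ has at most $D$ variables, whose degrees divide an integer $\ell\leq D$. Let $M$ be $D$--bounded, with generators and relations in degrees $\leq D$.
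\begin{enumerate}
\item $\Tor^B_\bullet(M,\K)$ lives in degrees $\leq D^E$.
\item If $c\in B$ is homogeneous of positive degree, then $c^{D^E}\,\Gamma_cM=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $H\neq0$ be a $D$--bounded module of finite length, with generators and relations in degrees $\leq\delta$, where $\delta\geq D$. It has at most $\delta^{3e}$ minimal generators, so its Fitting ideal is $\m$--primary and generated in degrees $\leq\delta^{3e+1}$. This ideal contains all forms of degree $>D\delta^{3e+1}$. Indeed, after adjoining roots of the variables the grading is standard, and the ideal contains a maximal regular sequence of forms of degree $\delta^{3e+1}$. Therefore
\begin{equation}\label{eq:finitelength}
\rho(H)\leq\delta+D\delta^{3e+1}\leq\delta^{3e+3}.
\end{equation}

Put $M_0=M$ and $M_{i+1}=M_i/f_iM_i$, where $f_i$ is a general form of degree $\ell$. Such a form avoids any given finite set of graded primes other than $\m$. The Krull dimension of $M$ is at most $e$, so $M_e$ has finite length. Each $M_i$ is $D$--bounded and presented in degrees $\leq2D$. Put $\delta_{e+1}=D^2$ and $\delta_i=\delta_{i+1}^{4e+4}$.

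(1) We show that $\rho(M_i)\leq\delta_i$, by descending induction on $i\leq e$. Let $\overline M=M_i/H^0_\m(M_i)$, which is zero for $i=e$. The element $f_i$ is a nonzerodivisor on $\overline M$, and $\overline M/f_i\overline M$ is the quotient of $M_{i+1}$ by a module of finite length. The long exact sequence of local cohomology gives $\rho(\overline M)\leq\delta_{i+1}$, so $\Tor_\bullet(\overline M,\K)$ lives in degrees $\leq2\delta_{i+1}$. Hence $H^0_\m(M_i)$ is presented in degrees $\leq2\delta_{i+1}$. By \eqref{eq:finitelength} we get $\rho(M_i)\leq(2\delta_{i+1})^{3e+3}\leq\delta_i$. Thus $\Tor_\bullet(M,\K)$ lives in degrees $\leq2\delta_0\leq D^E$.

(2) Each $H^0_\m(M_i)$ has length at most $\gamma=\delta_0^{3e}$ and is killed by $c^{\delta_0+1}$. Let $k_i$ be least such that $c^{k_i}\Gamma_cM_i=0$. We claim that $k_i\leq k_{i+1}+\gamma+\delta_0+1$ for $i<e$.

Let $G=\Gamma_cM_i$, and let $G_1$ be the largest submodule of $M_i$ of dimension $\leq1$. We may assume that $f=f_i$ avoids the associated primes other than $\m$ of $M_i/G_1$ and of the finitely many modules $M_i/c^kG$. Then $f$ is a nonzerodivisor on $M_i/G$ and on $M_i/G_1$, so $G/fG$ and $G_1/fG_1$ embed in $M_{i+1}$. In particular $G'=c^{k_{i+1}}G$ lies in $fG$. It follows that $G'/fG'$ is a quotient of $(0:_{G/G'}f)$, which has finite length. So $G'\subset G_1$. Also, $G_1/fG_1$ has finite length, hence length $\leq\gamma$. So $G_1/H^0_\m(M_i)$ is a free $\K[f]$--module of rank $\leq\gamma$. As $c$ is nilpotent on $G'$, we get $c^\gamma G'\subset H^0_\m(M_i)$, which proves the claim.

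Consequently $k_0\leq(e+1)(\gamma+\delta_0+1)\leq\delta_0^{3e+1}\leq D^E$.
\end{proof}

\section{A filtration of generic modules by trace modules}\label{sec:filtration}

In this section $C$ is a polynomial ring in variables of degrees $1$ and $2$, and $U_0=\K^{r+2}$. A generic module $M$ is \defi{$D$--bounded} if $M(U_0)$ is.

Let $\Sigma_s'\subset\Sigma_s$ be the polynomial ring generated by the $sm$ coefficients of $\chi_{x_1},\dots,\chi_{x_m}$. The ring $O^{\oo s}$ is free over $\Sigma_s'$ with a basis in degrees $\leq ms^2$, and so is its summand $\Sigma_s$. The algebra
\[\mc{E}_s=(\Sigma_s'\oo O)/(\chi_{x_1}(x_1),\dots,\chi_{x_m}(x_m))\]
is free over $\Sigma'_s$, with basis the monomials $x^\alpha$ having all $\alpha_i<s$. If $N$ is a trace module of level $s$, then by \eqref{eq:CH} its specialization $N(U_0)$ is a module over
\[B_s=C\oo\Sym_{\Sigma_s'}(U_0\oo W\oo\mc{E}_s).\]
This is a polynomial ring in finitely many variables. We say that $N$ has \defi{size $\leq D$} if $N(U_0)$ is finitely generated and $\Tor^{B_s}_\bullet(N(U_0),\K)$ lives in degrees $\leq D$.

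Call an integer $D$ \defi{admissible} if $D\geq(rm+r+2)!$ and each $B_s$ with $s\leq r$ has at most $D$ variables. Then Lemma~\ref{lem:ordinary} applies to these rings, and
\begin{equation}\label{eq:admissible}
D\geq4(m+1)r^2,\qquad D\geq2^{r+1}.
\end{equation}
The goal of this section is the following result.

\begin{theorem}\label{thm:filtration}
Let $D$ be admissible, let $s\leq r$, and put $E_s=(6E)^{2^{s+1}-1}$. Let $M$ be a $D$--bounded generic $C$--module of height $\leq s$ with $h_0(M),h_1(M)\leq D$. Then $h_2(M)\leq D^{E_s}$. Moreover, $M$ has a filtration with fewer than $2^{s+1}$ factors, each a trace module of level $\leq s$ and size $\leq D^{E_s}$.
\end{theorem}

We start with two lemmas on trace modules. For $0\neq g\in O$, let $M_g$ be obtained from $M$ by inverting $\prod_{i\in S}g^{(i)}$ on each $M_S$. Its specializations are still graded by length. Call a subspace $\mc{W}\subset\mc{V}$ \defi{large} if it contains $W\oo x^\alpha$ whenever all $\alpha_i<r$.

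\begin{definition}
A generic module $M$ is \defi{$D$--regular} if $\Tor_j^{\Sym(U\oo\mc{W})}(M_g(U),\K)$ vanishes in lengths $>j+D$, for all $j$, all $g\neq0$, all large $\mc{W}$, and for both $U=\K$ and $U=U_0$.
\end{definition}

\begin{lemma}\label{lem:regular}
A trace module $N$ of level $s\leq r$ and size $\leq D$ is $D$--regular.
\end{lemma}

\begin{proof}
The Koszul complex for $U=\K$ is a summand of the one for $U_0$, so let $U=U_0$. Suppose first that $g=1$, and put $C'=C\oo\Sigma_s'$. The map $C'\oo\mc{W}\to C\oo W\oo\mc{E}_s$ is a split surjection. Its kernel $G$ is projective, and $U\oo G$ acts as zero on $N(U)$. The homology of $N(U)\oo\bigwedge^\bullet(U\oo\mc{W})$ is therefore
\[\Tor_\bullet^{B_s}(N(U),C')\oo_{C'}{\textstyle\bigwedge}^\bullet_{C'}(U\oo G).\]
The generators in a minimal resolution of $N(U)$ have degree $\leq D$, hence length $\leq D$. So the first factor lives in lengths $\leq D$, as required.

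For general $g$, let $c=g^{(1)}\cdots g^{(s)}\in\Sigma_s$. By \eqref{eq:CH}, each $g^{(j)}$ is invertible on $N_S[1/c]$. Conversely, $\prod_{|T|=s}(c-c(T))$ kills $N_S$, and the $c(T)$ are invertible on $(N_g)_S$. So $c$ is invertible there too, and $N_g=N[1/c]$. Since $c$ acts on the Koszul complex and preserves length, the claim follows from exactness of localization.
\end{proof}

\begin{lemma}\label{lem:size}
Let $D$ be admissible, and let $N=N^{[s]}$ be $D$--bounded of height $\leq s\leq r$, with $h_0(N),h_1(N)\leq D$. Then $\widehat N$ has size $\leq D^{3E}$. As a generic $C$--module, it satisfies $h_j(\widehat N)\leq D^{3E}$ for $j\leq2$.
\end{lemma}

\begin{proof}
By \eqref{eq:Nhat}, the generic $C\oo\Sigma_s'$--module $\widehat N$ has a free presentation in degrees $\leq D+ms^2+s\leq2D$. Impose on its terms the relations $\chi_{x_i}(x_i^{(j)})=0$, in every slot $j$. This operation is right exact, and by \eqref{eq:CH} it does not change $\widehat N$. After specialization it turns $F(k,l)$ into
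\[(U_0\oo\mc{E}_s)^{\oo k}\oo B_s(-l)\qquad\text{(tensor products over $\Sigma'_s$)}.\]
This is a free $B_s$--module generated in degrees $\leq l+kms\leq D^2$. As a quotient of $N$, the module $\widehat N$ is $D$--bounded. By Lemma~\ref{lem:ordinary} it has size $\leq D'=D^{2E}$.

For $j\leq2$, the module $\mathsf{K}_j(\widehat N)$ has height $\leq r+2$, so its subquotients are detected by $U_0$. Apply Lemma~\ref{lem:regular} with $\mc{W}=\mc{V}$ and $g=1$. By Lemma~\ref{lem:koszul}(1) we get $H_j(\widehat N)_S=0$ for $j\leq2$ and $|S|>D'+2$.

Let $q\leq D'+2$. The length $q$ part of the minimal resolution of $\widehat N(U_0)$ is a resolution by free $C\oo\Sigma_s'$--modules generated in degrees $\leq D'+q(1+mr)$. By Schur--Weyl duality, $\widehat N_{[q]}$ is a direct sum of summands of the module that it resolves. Thus $\rho(\widehat N_{[q]})\leq D'+q(1+mr)$. The module $\widehat N_{[q]}$ is finite over both $C\oo\Sigma'_s$ and $C\oo O^{\oo q}$, and the two actions commute, so $\rho$ is the same for both. Its Tor modules over $C\oo O^{\oo q}$ therefore live in degrees $\leq D'+q(1+mr)+2D+qm$. Lemma~\ref{lem:koszul}(2) and \eqref{eq:admissible} now give
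\[h_j(\widehat N)\leq D'+DD'+2D+2\leq D^{3E}\qquad(j\leq2).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filtration}]
We use induction on $s$. If $s=0$, then $M=M^{[0]}=\widehat M$ and Lemma~\ref{lem:size} applies. Let $s\geq1$, put $N=M^{[s]}$, and consider the exact sequences
\[0\to N\to M\to M/N\to0,\qquad 0\to N'\to N\to\widehat N\to0.\]
All these modules are $D$--bounded. The module $M/N$ has height $\leq s-1$, and so does $N'$ by Proposition~\ref{prop:Nhat}.

By Lemma~\ref{lem:quotient}, the induction hypothesis applies to $M/N$ with $D^2$ in place of $D$. It gives $h_2(M/N)\leq D_1=D^{2E_{s-1}}$. The first sequence then yields $h_0(N),h_1(N)\leq D_1$. By Lemma~\ref{lem:size}, the size of $\widehat N$ and the numbers $h_j(\widehat N)$, $j\leq2$, are at most $D_2=D_1^{3E}$. The second sequence yields $h_0(N'),h_1(N')\leq D_2$. So the induction hypothesis applies to $N'$, with resulting bound
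\[D_2^{E_{s-1}}=D^{6E\cdot E_{s-1}^2}=D^{E_s}.\]
Since $M$ is an iterated extension of $N'$, $\widehat N$ and $M/N$, both assertions follow.
\end{proof}

\begin{corollary}\label{cor:saturation}
Let $M$ be as in Theorem~\ref{thm:filtration} with $s=r$, and let $c\in C$ be homogeneous with $1\leq\deg c\leq D$. Then $M/\Gamma_cM$ is $D^\Phi$--regular.
\end{corollary}

\begin{proof}
Put $D_1=D^{E_r}$, and let $N$ be a factor of the filtration of $M$. By Lemma~\ref{lem:ordinary}(2), $c^{D_1^E}$ kills $\Gamma_cN(U_0)$, and hence it kills $\Gamma_cN$. So $c^k$ kills $\Gamma_cM$, where $k=2^{r+1}D_1^E$. We obtain an exact sequence
\[0\longrightarrow M/\Gamma_cM\xrightarrow{\ c^k\ }M\longrightarrow M/c^kM\longrightarrow0,\]
whose maps preserve length. The last two terms are presented in degrees $\leq D+kD\leq D_1^{2E}$. By Theorem~\ref{thm:filtration} and Lemma~\ref{lem:regular}, both are $D^{2E\cdot E_r^2}$--regular. The first term is then $(1+D^{2E\cdot E_r^2})$--regular, and this number is at most $D^\Phi$ by \eqref{eq:constants}.
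\end{proof}

\section{Minimal generators and syzygies of the ideal}\label{sec:mingens}

We keep the division into short and long factors from Section~\ref{sec:eqns}, and put
\[q_0=(2\kappa)^{\Phi^2},\qquad q_1=q_0+\omega.\]

\subsection{The affine charts}

\begin{proposition}\label{prop:chart}
Let $0\neq g\in O$ and let $\mc{W}\subset\mc{V}$ be large. Then $\Tor_j^{\Sym\mc{W}}(R(\mc{V}[1/g]),\K)$ vanishes in degrees $>j+q_0$.
\end{proposition}

\begin{proof}
With $\phi$ as in \eqref{eq:phi}, let $\mc{R}_S$ be the image of $\phi^{\oo S}:\mc{V}^{\oo S}\to(P^r)^{\oo_PS}$. Then $\mc{R}$ is a generic $\K$--module, and $\mc{R}_g(\K)=R(\mc{V}[1/g])$, with length corresponding to degree. So it suffices to show that $\mc{R}$ is $q_0$--regular. We will exhibit it as a summand of a module $M/\Gamma_cM$, where $M$ has an explicit presentation.

\emph{Step 1: the coefficients.} Let $C=P[z]$, where $z$ has degree $1$ and the variables of $P$ have degree $2$. Replace each variable $p$ of $P$ by $p/z$ in the formula for $\phi$, and extend $C$--linearly. Let $\mc{R}^C_S$ be the image of the resulting map $C\oo\mc{V}^{\oo S}\to(C[1/z]^r)^{\oo S}$. This map is homogeneous up to a shift, so $\mc{R}^C$ is a generic $C$--module. It is a torsion--free quotient of $F(0,0)$.

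There is a further grading in which all variables of $C$ have weight $1$ and $\mc{V}$ has weight $0$. The weight $0$ part of $\mc{R}^C$ is $\mc{R}$. Hence $\mc{R}$ is a summand of $\mc{R}^C$ as a generic $\K$--module.

\emph{Step 2: linear relations.} The spans of $\phi(W\oo O_{\leq i})$ over the fraction field increase strictly with $i$ until they stabilize. So there are monomials $v_1,\dots,v_k\in W\oo O_{<r}$, with $k\leq r$, whose images form a basis of the span of $\phi(\mc{V})$. Let $c_0$ be a nonzero maximal minor of the matrix of these images. For each monomial $v\in W\oo O_{\leq r}$, Cramer's rule gives an element $c_0v-\sum c_i(v)v_i$ in the kernel of $\phi$. Its coefficients are forms of degree at most $\delta=r(n\kappa+r)$ in the ratios $p/z$. We obtain homogeneous relations
\begin{equation}\label{eq:cramer}
z^\delta\Big(c_0v-\sum_ic_i(v)v_i\Big)\in C\oo\mc{V}
\end{equation}
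of degree $\leq2\delta+r+1$.

Put $c=z^{\delta+1}c_0\in C$. Divide $C[1/c]\oo\mc{V}$ by the $C[1/c]\oo O$--submodule generated by \eqref{eq:cramer}. In the quotient, the $C[1/c]$--span of the $v_i$ contains $W$ and is stable under $O$. So the quotient is free on the $v_i$, and its tensor powers embed in those of $C[1/c]^r$.

\emph{Step 3: determinantal relations.} Let $u_0,\dots,u_r$ and $u'_0,\dots,u'_r$ be monomials in $\K[Y]$ such that all products $u_iu'_j$ lie in $\mc{V}$. The element
\begin{equation}\label{eq:minors}
\sum_{\pi\in\Sg_{r+1}}\operatorname{sgn}(\pi)\,(u_{\pi(0)}u'_0)\oo\cdots\oo(u_{\pi(r)}u'_r)
\end{equation}
vanishes in $\mc{R}^C$, because $\phi$ is $\K[Y]$--linear and $\bigwedge^{r+1}P^r=0$. As in Lemma~\ref{lem:quotient}, we can factor out the $x$--parts of the $u'_i$ and symmetric functions of the slots. So the submodule generated by the elements \eqref{eq:minors} is generated in degrees $\leq(m+1)(r+1)^2$.

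Let $M$ be the quotient of $F(0,0)$ by \eqref{eq:cramer} and \eqref{eq:minors}. Taking all $u'_i=1$ shows that $M$ has height $\leq r$. By Step 2, the surjection $M\to\mc{R}^C$ becomes bijective after inverting $c$. Hence $\mc{R}^C=M/\Gamma_cM$.

\emph{Step 4: the Hilbert function.} The module $M(U_0)$ is spanned over $C$ by products $\prod_i(\xi_i\oo v_i)$, where the $\xi_i$ are basis vectors of $U_0$ and the $v_i\in\mc{V}$ are monomials. We claim that the products involving at most $(2r)^\nu$ distinct $v_i$ suffice.

Let $y_1,y_2,\dots$ be the coordinates on $Y$; there are at most $\nu$ of them. Let $\alpha_l(v)$ be the exponent of $y_l$ in $v$. We compare products lexicographically by the vector $\big(\sum_i\alpha_l(v_i)^2\big)_l$. Suppose that more than $(2r)^\nu$ distinct monomials occur in a product. Then for some $l$, at least $2r+1$ of them have the same $\alpha_1,\dots,\alpha_{l-1}$ and distinct $\alpha_l$. Among these, choose $v_0,\dots,v_r$ whose exponents $a_i=\alpha_l(v_i)$ increase in steps of at least two.

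Factor $v_i=u_iu_i'$ as follows. If $y_l$ belongs to a long factor, take $u_i=y_l^{\lfloor a_i/2\rfloor}$. If $y_l$ belongs to a short factor, the $v_i$ have a common degree $k$ in $y_l$ and the later coordinates of that factor. In this case let $u_i$ be a divisor of $v_i$ of degree $\lfloor k/2\rfloor$, involving only those coordinates, with $\alpha_l(u_i)=\lfloor a_i/2\rfloor$. It exists because $0\leq\lfloor k/2\rfloor-\lfloor a_i/2\rfloor\leq k-a_i$.

In both cases all $u_iu_j'$ lie in $\mc{V}$, and the sequences $\alpha_l(u_i)$ and $\alpha_l(u'_i)$ increase strictly. By the rearrangement inequality, \eqref{eq:minors} expresses our product through smaller ones. This proves the claim.

There are at most $((\kappa+1)(k+1))^\nu$ monomials of degree $\leq k$ in $\mc{V}$. Choosing the monomials that occur, their exponents, and a monomial of $C$, we find
\[\dim M(U_0)_{\leq k}\leq\big((\kappa+1)(k+1)\big)^{(2r)^\nu(\nu+r+2)+\omega+1}.\]
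The exponent is at most $2^\omega(\omega+3)+\omega+1\leq e$.

\emph{Step 5: conclusion.} Put $D=(2\kappa)^e$. Each $B_s$ has at most $2\omega+1+(r+2)r^m(\kappa+1)^\nu$ variables, and $rm+r\leq\omega$. So $D$ is admissible. It also exceeds the degrees of $c$ and of the relations found above, and $M$ is $D$--bounded. By Corollary~\ref{cor:saturation}, $\mc{R}^C$ is $D^\Phi$--regular, and $D^\Phi\leq q_0$.
\end{proof}

\subsection{The coordinate ring in low degrees}

For each long $j$, choose $\lambda_{j,0},\dots,\lambda_{j,rm}\in V_j$ in linearly general position, and put $g_i=\prod_{j\text{ long}}\lambda_{j,i}$. At most $m$ of the $g_i$ vanish at any point of $X$. So for any $r$ points of $X$, some $g_i$ vanishes at none of them.

For $\emptyset\neq I\subset\{0,\dots,rm\}$, let $\mc{W}_I$ be the space of rational functions of multidegree $\dd$ whose denominator is a power of $g_I=\prod_{i\in I}g_i$. The inclusions among the rings $R(\mc{W}_I)$ give a \v{C}ech complex of graded $A$--modules
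\[\mc{C}^0\to\cdots\to\mc{C}^{rm},\qquad\mc{C}^i=\bigoplus_{|I|=i+1}R(\mc{W}_I),\]
together with an injection $\K[Z]\to H^0(\mc{C})$.

\begin{proposition}\label{prop:low}
If $d_j\geq q_1^\Phi$ for all long $j$, then $\K[Z]\to\mc{C}$ is a quasi--isomorphism in degrees $q\leq q_1$.
\end{proposition}

\begin{proof}
This is clear if $q=0$ or if there are no long factors. Otherwise, keep the short degrees fixed and let the long degrees vary over all nonnegative integers. For long $j$ put $\Lambda_j=(V_j^{\oo q})^{\Sg_q}$, and let
\[\Lambda=\bigotimes_{j\text{ long}}\Sym\Lambda_j,\qquad\mathbf{P}=\prod_{j\text{ long}}\PP\Lambda_j^*.\]
The space $G=\bigoplus_{\dd}((\Sym^{\dd}V)^{\oo q})^{\Sg_q}$ is a multigraded $\Lambda$--module, under multiplication of functions of $q$ points. Let $\Omega$ be the direct sum, over all $\mu$ and $\dd$, of the parts of $\widehat P/\sum_{i>a}(w_i)^{\mu_i+1}$ having multidegree $\mu_i\dd$ in $(p_i,w_i)$ for each $i$. The maps $\theta_\mu$ make $\Omega$ a $\Lambda$--module and define a map $G\to\Omega$. Let $Q$ be its image, and $\mc{Q}_q$ the associated sheaf on $\mathbf{P}$. By Lemma~\ref{lem:theta},
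\begin{equation}\label{eq:Q}
Q_{\dd}=\K[Z]_q,\qquad Q[1/g_I^{\oo q}]_{\dd}=R(\mc{W}_I)_q.
\end{equation}

Filter $\Omega$ by the degree in the $w_i$. The associated graded module is a finite direct sum of tensor products, over the long $j$, of modules of the form
\begin{equation}\label{eq:sections}
\bigoplus_{k\geq0}\ \bigotimes_{i:\,\mu_i>0}\Sym^{\mu_ik-k_i}V_j,\qquad0\leq k_i\leq\mu_i.
\end{equation}
This is the module of sections of a line bundle on a power of $\PP V_j^*$, pushed forward along the finite map $(p_i)\mapsto\prod p_i^{\mu_i}$ to $\PP\Lambda_j^*$. The twists with $k\geq1$ have no higher cohomology, so $\rho\leq0$ for \eqref{eq:sections}. Thus $\Omega$ is finitely generated, and the total degrees in $\Tor_\bullet^\Lambda(\Omega,\K)$ are at most the number of variables of $\Lambda$. The same holds for $G$: it is a summand of the tensor product of $W^{\oo q}$ with modules \eqref{eq:sections} in which $\mu=(1,\dots,1)$ has $q$ entries and all $k_i=0$.

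The description above also determines the support of $\Omega$ in $\mathbf{P}$. By the choice of the $g_i$, this support is covered by the affine open sets $g_i^{\oo q}\neq0$. So \eqref{eq:Q} gives, for every $q\geq1$,
\begin{equation}\label{eq:cech}
H^i(\mc{C})_q=H^i(\mathbf{P},\mc{Q}_q(\dd)).
\end{equation}

Now let $q\leq q_1$ and put $D=q_1^{3\nu}$. The ring $\Lambda$ has at most $n(q+1)^\nu\leq D$ variables, so $\Omega/Q$ is presented in degrees $\leq D$. Counting monomials gives
\[\dim\Omega_{\leq k}\leq(q+1)^r(q(\kappa+k)+1)^\omega,\]
so $\Omega/Q$ is $D$--bounded. By Lemma~\ref{lem:ordinary}, the Tor modules of $\Omega/Q$, and hence those of $Q$, live in total degrees $\leq D^E\leq q_1^\Phi$. Sheafify the minimal multigraded resolution of $Q$ and twist it by $\dd$. Only line bundles of nonnegative multidegree occur. Hence $\mc{Q}_q(\dd)$ has no higher cohomology, and its space of sections is $Q_{\dd}$. We conclude by \eqref{eq:Q} and \eqref{eq:cech}.
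\end{proof}

\subsection{Proof of the regularity bound}

\begin{proposition}\label{prop:gap}
Suppose that $d_j\leq\kappa$ for all short $j$, and $d_j\geq(2\kappa)^{\Phi^4}$ for all long $j$. Then $\K[Z]\to\mc{C}$ is a quasi--isomorphism, and $\reg\K[Z]\leq q_1\leq(2\kappa)^{\Phi^3}$.
\end{proposition}

\begin{proof}
Pick $i\in I$ and use the chart defined by the $\lambda_{j,i}$. Then $\mc{W}_I$ becomes $\mc{V}[1/g]$ for some $g\in O$, and $\Sym^{\dd}V$ becomes a large subspace of $\mc{V}$. By Proposition~\ref{prop:chart}, $\Tor_j^A(R(\mc{W}_I),\K)$ lives in degrees $\leq j+q_0$. Since $\mc{C}$ lies in cohomological degrees $0,\dots,rm$, it follows that
\begin{equation}\label{eq:hyper}
H_j(\mc{C}\oo_A^{\mathbf L}\K)_q=0\qquad\text{for all }j\in\mathbb{Z}\text{ and }q>j+q_1.
\end{equation}

Let $\mc{C}'$ be the cone of $\K[Z]\to\mc{C}$. Since $\K[Z]$ injects into $H^0(\mc{C})$, the complex $\mc{C}'$ has homology only in homological degrees $j\leq0$. Suppose that $\mc{C}'_q$ is not exact, with $q$ least. Then $q>q_1$ by Proposition~\ref{prop:low}. By the minimality of $q$, the Koszul complex shows that $(\mc{C}'\oo^{\mathbf L}_A\K)_q$ has the same homology as $\mc{C}'_q$. But for $j\leq0$ we have $\Tor_{j-1}^A(\K[Z],\K)=0$, so $H_j(\mc{C}'\oo_A^{\mathbf L}\K)_q$ is a quotient of the group in \eqref{eq:hyper}, which is zero. This is a contradiction.

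So $\mc{C}'$ is exact, and \eqref{eq:hyper} is the asserted bound on the regularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Declare all factors long and take $\kappa=1$. By Proposition~\ref{prop:gap} and \eqref{eq:cech}, for every $q\geq1$ the sheaf $\mc{Q}_q(\dd)$ has space of sections $\K[Z]_q$ and no higher cohomology. So $\dim\K[Z]_q$ is the Hilbert polynomial of $\mc{Q}_q$, evaluated at $\dd$. When $b=0$, the maps $\theta_\mu$ are restrictions to partial diagonals whose $\Sg_q$--translates cover $\Delta_q$. Then $\mc{Q}_q$ is the invariant part of the direct image of $\mc{O}_{\Delta_q}$ under the finite map $X^q\to\mathbf{P}$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\kappa_0=1$ and $\kappa_{i+1}=(2\kappa_i)^{\Phi^4}$. One of the $n+1$ intervals $(\kappa_i,\kappa_{i+1}]$, $0\leq i\leq n$, contains none of the $d_j$. For this $i$, take $\kappa=\kappa_i$ and declare the factor $j$ short when $d_j\leq\kappa$. Proposition~\ref{prop:gap} gives $\reg\K[Z]\leq\kappa_{n+1}$. Since $2\kappa_{i+1}\leq(2\kappa_i)^{\Phi^5}$ for all $i$, we get from \eqref{eq:constants} that
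\[2\kappa_{n+1}\leq2^{\Phi^{5(n+1)}}\leq\beta(r,\nu).\]

To remove the dependence on the dimensions, we argue as in \cite[Section~3]{S2}. As a functor of $V_j$, the ring $\K[Z]\subset\widehat P[t,t']$ involves only Schur functors with at most $r$ rows. The module $\Tor_i^A(\K[Z],\K)$ is a subquotient of $\bigwedge^i(\Sym^{\dd}V)\oo\K[Z]$, so by Pieri's rule it involves at most $r+i$ rows. A graded piece of it therefore vanishes for all $V_j$ as soon as it vanishes when all $\dim V_j=r+i$. In that case $\nu=n(r+i)$.
\end{proof}

\subsection{Other smooth varieties}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We may assume that $\dim X'\geq1$. Let $R_k$ be the coordinate ring of the secant variety in the embedding by $L'^k$. By \cite[Corollary~3.5]{S2}, $\Tor_i(R_k,\K)$ lives in degrees bounded by a constant that depends on $X',L',r,i$ but not on $k$. So it suffices to fix $q\geq i+\beta(r,r+i)$ and show that $\Tor_i(R_k,\K)_q=0$ for $k\gg0$.

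Define $\Delta_S\subset X'^S$ as in the introduction, and let $\pi:X'^q\to X'^q/\Sg_q$ be the quotient map. Restriction of functions defines a complex of coherent sheaves with terms
\[\mc{K}_j=\Big(\pi_*\bigoplus_{J\subset[q],\ |J|=j}\mc{O}_{\Delta_{[q]\setminus J}\times X'^J}\oo\det(\K^J)\Big)^{\Sg_q}.\]
Let $\mc{H}$ be its $i$-th homology sheaf, and let $\mc{L}$ be the ample line bundle on $X'^q/\Sg_q$ to which $L'^{\boxtimes q}$ descends. As in Lemma~\ref{lem:theta}, a form of degree $l$ vanishes on the secant variety exactly when its polarization vanishes on $\Delta_{[l]}$. By Serre vanishing, for $k\gg0$ the complex $H^0(\mc{K}_\bullet\oo\mc{L}^k)$ is the degree $q$ part of the Koszul complex of $R_k$, and
\[\Tor_i(R_k,\K)_q=H^0(\mc{H}\oo\mc{L}^k).\]
This group vanishes for $k\gg0$ if and only if $\mc{H}=0$.

Since $X'$ is smooth, the completion of $\mc{K}_\bullet$ at a zero--cycle depends only on $\dim X'$ and on the multiplicities of the cycle. So $\mc{H}$ vanishes if the corresponding sheaf for $\PP^{\dim X'}$ does. That sheaf vanishes by Theorem~\ref{thm:B} with $n=1$.
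\end{proof}

\begin{thebibliography}{CLPS}

\bibitem[BM]{BM} D. Bayer and D. Mumford, \emph{What can be computed in algebraic geometry?}, in: Computational algebraic geometry and commutative algebra (Cortona, 1991), Cambridge Univ. Press, 1993.

\bibitem[BB]{BB} W. Buczy\'nska and J. Buczy\'nski, \emph{Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes}, J. Algebraic Geom. \textbf{23} (2014).

\bibitem[CS]{CS} G. Caviglia and E. Sbarra, \emph{Characteristic-free bounds for the Castelnuovo--Mumford regularity}, Compos. Math. \textbf{141} (2005).

\bibitem[CLPS]{CLPS} D. Choi, J. Lacini, J. Park and J. Sheridan, \emph{Singularities and syzygies of secant varieties of smooth projective varieties}, arXiv:2502.19703.

\bibitem[CP]{CP} D. Choi and J. Park, \emph{Effective results on projective normality of the first and second secant varieties}, arXiv:2606.30002.

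\bibitem[CE]{CE} T. Church and J. S. Ellenberg, \emph{Homology of FI-modules}, Geom. Topol. \textbf{21} (2017).

\bibitem[DK]{DK} J. Draisma and J. Kuttler, \emph{Bounded-rank tensors are defined in bounded degree}, Duke Math. J. \textbf{163} (2014).

\bibitem[ENP]{ENP} L. Ein, W. Niu and J. Park, \emph{Singularities and syzygies of secant varieties of nonsingular projective curves}, Invent. Math. \textbf{222} (2020).

\bibitem[Ka]{Ka} V. Kanev, \emph{Chordal varieties of Veronese varieties and catalecticant matrices}, J. Math. Sci. \textbf{94} (1999).

\bibitem[La]{La} J. Lacini, \emph{Effective syzygies of secant varieties}, arXiv:2610.10880.

\bibitem[NR]{NR} U. Nagel and T. R\"omer, \emph{FI- and OI-modules with varying coefficients}, J. Algebra \textbf{535} (2019).

\bibitem[OR]{OR} L. Oeding and C. Raicu, \emph{Tangential varieties of Segre--Veronese varieties}, Collect. Math. \textbf{65} (2014).

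\bibitem[Ra]{Ra} C. Raicu, \emph{Secant varieties of Segre--Veronese varieties}, Algebra Number Theory \textbf{6} (2012).

\bibitem[Rz]{Rz} Yu. P. Razmyslov, \emph{The Jacobson radical in PI-algebras}, Algebra i Logika \textbf{13} (1974).

\bibitem[S1]{S1} S. V Sam, \emph{Ideals of bounded rank symmetric tensors are generated in bounded degree}, Invent. Math. \textbf{207} (2017).

\bibitem[S2]{S2} S. V Sam, \emph{Syzygies of bounded rank symmetric tensors are generated in bounded degree}, Math. Ann. \textbf{368} (2017).

\bibitem[Sn]{Sn} A. Snowden, \emph{Syzygies of Segre embeddings and $\Delta$-modules}, Duke Math. J. \textbf{162} (2013).

\bibitem[Zu]{Zu} K. A. Zubrilin, \emph{Algebras satisfying Capelli identities}, Sb. Math. \textbf{186} (1995).

\end{thebibliography}

\end{document}
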